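# Recovery of the global inverse scattering transform spectrum from a single locally periodized window

Claude

*Autonomous unpublished manuscript*

## Abstract

Rogue waves of the focusing nonlinear Schrödinger equation are often classified by cutting a window out of a wave train, repeating it periodically and computing the Zakharov–Shabat spectrum of the result. This spectral portrait, introduced by Randoux, Suret and El, has been regarded as an approximate and purely local signature. Here we prove that the portrait of one window, however short, determines the entire spectrum of an analytic periodic field. The genus may be infinite and the period unknown. The determination is stable: the Hausdorff distance between two global spectra is bounded by a power of the Hausdorff distance between the two portraits. A Lipschitz bound is false, and uniqueness holds in a Denjoy–Carleman class exactly when the class is quasi-analytic. We give an explicit procedure that extracts the true branch points from the portrait, and it also applies to non-periodic breathers. As an application, we prove that no structure generated by noise-driven modulational instability ever has the portrait of an exact breather or finite-band solution.

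## Introduction

The focusing one-dimensional nonlinear Schrödinger equation (NLSE) is a basic model of rogue wave formation in water and in optical fibers. Its standard prototypes of extreme events are the Akhmediev breather (AB), the Peregrine soliton (PS) and the Kuznetsov–Ma (KM) soliton. An observed event is only a short piece of a long, irregular wave train. It is therefore important to know what the inverse scattering transform (IST) can extract from such a piece.

Randoux, Suret and El [1] proposed to periodize the piece and to read its genus from the main bands of the resulting spectrum. Their computations attributed genus 2 or 4 to structures emerging from noise, and they judged the appearance of exact breathers very unlikely. The method was later applied to experiments in ref. [2], which also showed numerically that truncation distorts the spectrum of an exact PS. Nonlinear spectra of finite records have since been used to classify hundreds of ocean rogue waves [3].

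The spectrum of a given periodic potential is well understood [4], and discriminants have been computed for some periodically continued soliton-type potentials [5]. However, we know of no theorem that recovers the spectrum of a general field from the portrait of a window. The window is not a period of the field, so its portrait is not conserved in time and contains bands created by the cut.

In this paper we show that the global spectrum is nevertheless encoded exactly, and Hölder stably, in every local portrait. This does not follow by analytically continuing the wave profile, because the portrait does not determine the profile. What we continue is the Fourier transform of the local Floquet discriminant.

The starting point is the representation of Weyl functions as Laplace transforms, due to Simon [6] and developed for Dirac systems in ref. [7] and the works cited there. The use of analyticity to pass from one spectrum to others has a precedent in the work of Eskin, Ralston and Trubowitz [8], where the period cell is fixed and only the boundary conditions change. The longer proofs are given in Methods.

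## Local spectral portraits and global IST spectra

### Definitions

The NLSE and its Zakharov–Shabat problem are

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,\tag{1}$$

$$Y_x=UY,\qquad U=\begin{pmatrix}-i\xi&\psi\\-\psi^*&i\xi\end{pmatrix}.\tag{2}$$

Time is fixed unless stated otherwise. For a bounded potential of period $\ell$, let $D(\xi)$ be half the trace of the transfer matrix of Eq. (2) over one period. The *spectrum* and the *Lyapunov exponent* are

$$\sigma(\psi)=\{\xi: D(\xi)\in[-1,1]\},\qquad \gamma=\ell^{-1}\Big|\log\big|D+\sqrt{D^2-1}\big|\Big|.$$

The *branch points* are the zeros of odd order of $D^2-1$. These objects do not depend on which period is used, and they are conserved by Eq. (1). The genus is infinite when there are infinitely many branch points.

Now fix a window of known length $\Lambda$, placed at $[0,\Lambda]$ by translation. Let $M(\xi)$ be the transfer matrix across it and let $\Delta=\frac12\operatorname{tr}M$. The *portrait* of ref. [1] is the spectrum of the periodized window,

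$$\Pi(\psi)=\{\xi:\Delta(\xi)\in[-1,1]\}.$$

We use it only as a subset of the plane.

A smooth field, periodic or not, is *finite-band* if the equation $V_x=[U,V]$ has a solution

$$V=\begin{pmatrix}-iF&G\\-G^\#&iF\end{pmatrix},\qquad G^\#(\xi)=\overline{G(\bar\xi)},\tag{3}$$

where $F$ is a real monic polynomial in $\xi$ of some degree $n$, and $G$ is a polynomial of lower degree [9]. The polynomial $R=F^2+GG^\#$ is independent of $x$, and the branch points are its zeros of odd order. Darboux transformations preserve this class. It thus contains the AB, the PS, the KM soliton and their higher-order analogues.

### One portrait determines the global spectrum

Let $d_H$ denote Hausdorff distance.

**Theorem 1.** *Fix $\Lambda,L,B,\delta>0$. Let $\mathcal K$ be the set of fields that are holomorphic and bounded by $B$ in $|\operatorname{Im}x|<\delta$ and have a real period at most $L$. There are $C,\theta>0$, depending only on these four numbers, such that all $\psi_1,\psi_2\in\mathcal K$ satisfy*

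$$d_H\big(\sigma(\psi_1),\sigma(\psi_2)\big)+\sup_{\mathbb C}|\gamma_1-\gamma_2|\le C\,d_H\big(\Pi(\psi_1),\Pi(\psi_2)\big)^{\theta}.\tag{4}$$

*If $\Lambda<L$, any exponent for which Eq. (4) holds obeys*

$$\theta\le\frac{\log\cosh(\pi\delta/L)}{\log\cosh(\pi\delta/L)-\log\sin(\pi\Lambda/2L)}<1.\tag{5}$$

The two periods need not be equal or commensurate. There is no assumption on the genus or on the simplicity of the spectrum, and there are no exceptional windows.

### Decoding a portrait

The branch points are recovered in three steps.

1. Find the continuous function $g$ that vanishes on $\Pi$, is harmonic elsewhere, and differs from $|\operatorname{Im}\xi|$ by a bounded function. For large $\operatorname{Im}\xi$ one has $\Delta=\cosh\Lambda(g+i\tilde g)$. The harmonic conjugate $\tilde g$ is fixed by $g+i\tilde g+i\xi\to0$ as $\operatorname{Im}\xi\to\infty$.

2. Obtain a function $h$ on $[0,\Lambda]$ by Fourier inversion of
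$$\Delta(\xi)=\cos\Lambda\xi+\tfrac12\int_0^\Lambda h(s)\,e^{i\xi(2s-\Lambda)}\,ds.\tag{6}$$

3. Continue $h$ to $[0,\infty)$ and form, for large $\operatorname{Im}\xi$,
$$\chi(\xi)=e^{-i\Lambda\xi}\Big(1+\int_0^\infty h(s)e^{2i\xi s}ds\Big)-\Delta(\xi).\tag{7}$$

To state the exact regularity required, let $\omega_0=1$ and let $\omega_j/j!$ be nondecreasing and log-convex. The Denjoy–Carleman class $\mathcal C_\omega$ consists of the functions with $\sup_{\mathbb R}|\psi^{(j)}|\le A^{j+1}\omega_j$ for some $A$ and all $j$. The choice $\omega_j=j!$ gives analytic functions.

The class is *quasi-analytic* if $\sum\omega_j/\omega_{j+1}=\infty$. By the Denjoy–Carleman theorem, a function with such bounds on an interval is then determined by its values on any subinterval. Otherwise the class contains nonzero compactly supported functions.

**Theorem 2.** *Suppose that $\mathcal C_\omega$ is quasi-analytic.*

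*(a) If $\psi\in\mathcal C_\omega$ is periodic or finite-band, then $h$ has a unique continuation that is locally of class $\mathcal C_\omega$, and $\chi^2$ extends meromorphically to $\mathbb C$. The zeros and poles of odd order of $\chi^2$ are exactly the branch points of $\psi$.*

*(b) Two periodic fields in $\mathcal C_\omega$ with the same portrait have the same spectrum and the same Lyapunov exponent.*

*If $\mathcal C_\omega$ is not quasi-analytic, statement (b) is false for every $\Lambda$.*

Every finite-band field is covered by part (a). Indeed, the coefficients of $V$ are bounded, because $F^2+|G|^2=R$ for real $\xi$. They solve an autonomous polynomial differential system, because the coefficient of $\xi^{n-1}$ in $G$ is $\psi$. Hence $\psi$ is holomorphic and bounded in a strip.

## Portraits of periodized breathers and finite-band waves

For finite-band fields the effect of the cut can be written in closed form.

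**Proposition 3.** *For every finite-band field and every window,*

$$\Delta^2-\chi^2=1-\frac{\det\big(V(\Lambda,\xi)-V(0,\xi)\big)}{4R(\xi)}.\tag{8}$$

*Unless $\Lambda$ is a period of $\psi$, the periodized window has infinite genus.*

A literal count of all bands therefore cannot give the genus. The decoded function $\chi^2$ gives the correct branch points for every $\Lambda$.

Degenerate points are visible too. At maximal compression, the AB ($0<\eta<1$), the PS ($\eta\to1$) and the KM soliton ($\eta>1$) have the profile

$$\psi(x)=1-\frac{2(1-\eta^2)}{1-\eta\cos\big(2\sqrt{1-\eta^2}\,x\big)}.$$

It satisfies $\psi''+2\psi^3=(4\eta^2+2)\psi-4\eta^2$. Substitution then shows that Eq. (3) holds with

$$F=\xi^3+\xi\big(\eta^2+\tfrac12-\tfrac12\psi^2\big),\qquad G=\xi^2\psi+\tfrac i2\xi\psi'+\eta^2.$$

Evaluation at $x=0$ gives $R=(\xi^2+1)(\xi^2+\eta^2)^2$. For the centered window $[-\Lambda/2,\Lambda/2]$, Eq. (8) becomes

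$$\Delta^2-\chi^2=1-\frac{\psi'(\Lambda/2)^2\,\xi^2}{4(\xi^2+1)(\xi^2+\eta^2)^2}.$$

Whenever $\psi'(\Lambda/2)\ne0$, the poles give the exact spectral points with their multiplicities. The AB and the KM soliton give double poles at $\pm i\eta$, and the PS gives triple poles at $\pm i$. The displacement caused by truncation, observed in ref. [2], is removed completely.

## Portraits of rogue waves in noise-driven modulational instability

In ref. [1] the initial condition is a plane wave plus periodic random-phase noise with a Gaussian power spectrum. Every realization is an entire function of finite order. The same is true of any finite Fourier sum.

**Corollary 4.** *Let $\psi$ solve Eq. (1). Suppose that $\psi(\cdot,0)$ is periodic, entire of finite order, and has at least two nonzero Fourier modes. Then, at every time and for every window:*

*(a) decoding the portrait returns the branch points of $\psi(\cdot,0)$, and there are infinitely many of them;*

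*(b) the portrait differs from that of every window of the same length of every finite-band field.*

*Proof.* By Lemma 4 in Methods, the solution stays analytic in a strip. By Lemma 5, its conserved set of branch points is infinite. Theorem 2(a) gives the first claim. The portrait of a finite-band field decodes to a finite set, which gives the second. ∎

This proves the expectation of ref. [1] that exact breathers do not occur. It does so for every realization of the noise, and it also excludes all higher-order breathers and all non-degenerate finite-band solutions.

## Discussion and conclusion

Local periodization loses no information about the global spectrum of an analytic periodic field. Structures observed at different places and times in one realization may have very different portraits, yet all of these portraits decode to the same branch points. The labels "genus 2" and "genus 4" of ref. [1] remain descriptions of the largest bands. They cannot be exact, and the reconstruction given here uses the small bands as well.

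The result has limits. By Eq. (5), the stability exponent necessarily tends to zero with the window length. We have not determined its optimal value, and we make no claim about numerical performance. Theorem 1 concerns periodic fields, so it does not cover the dam break problem on the line.

## Methods

We use the Paley–Wiener, Phragmén–Lindelöf and two-constants theorems in their standard forms [10]. The positive constants $C,c$ may change from line to line. For fields in $\mathcal K$, all constants depend only on $\Lambda,L,B,\delta$.

### Laplace representation of the transfer matrix

For $r>0$ and an interval $I$, put

$$\|f\|_I=\sum_{j\ge0}\frac{r^j}{\omega_j}\sup_I|f^{(j)}|.$$

This norm is submultiplicative, since log-convexity gives $\binom jk\omega_k\omega_{j-k}\le\omega_j$. Given $\psi\in\mathcal C_\omega$, fix $r$ so that $B_1=\|\psi\|_{\mathbb R}<\infty$. For $\mathcal K$ we take $\omega_j=j!$ and $r=\delta/2$, so that $B_1\le2B$.

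For large $\operatorname{Im}\xi$ we shall solve

$$u(x)=-\int_0^\infty e^{2i\xi s}(\psi+\psi^*u^2)(x+s)\,ds,\qquad v(x)=-\int_0^\infty e^{2i\xi s}(\psi^*+\psi v^2)(x-s)\,ds.\tag{9}$$

These are the integrated Riccati equations of Eq. (2). They give the solutions

$$Y_+=\binom1v\exp\int_0^x(-i\xi+\psi v),\qquad Y_-=\binom u1\exp\int_0^x(i\xi-\psi^*u),$$

which respectively grow and decay as $x$ increases. Let $\alpha,\beta$ be the diagonal entries of $M$ in the basis $Y_+(0),Y_-(0)$.

**Lemma 1.** *Let $\psi\in\mathcal C_\omega$. There are a constant $A=A(B_1,\Lambda)$ and a function $h$ on $[0,\infty)$ such that*

$$|h(s)|\le Ae^{As},\qquad \|h\|_{[0,T]}\le Ae^{A(T+r)}\quad\text{for all }T>0.$$

*This function satisfies Eq. (6), and the function defined by Eq. (7) is $\chi=(\alpha-\beta)/2$.*

*Proof.* Define

$$\mathcal T_k[f](\xi)=\int_0^\infty\frac{s^{k-1}}{(k-1)!}f(s)e^{2i\xi s}ds,$$

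so that $|\mathcal T_k[f]|\le(2\operatorname{Im}\xi)^{-k}\sup|f|$. The convolution theorem gives

$$\mathcal T_k[f]\,\mathcal T_l[\tilde f]=\mathcal T_{k+l}\Big[\int_0^1f(\tau s)\tilde f((1-\tau)s)\,d\nu(\tau)\Big],\tag{10}$$

where $\nu$ is the probability measure proportional to $\tau^{k-1}(1-\tau)^{l-1}d\tau$. On $[0,\infty)$ the function in brackets has norm at most $\|f\|\,\|\tilde f\|$.

Call a series $\sum_{k\ge1}\mathcal T_k[f_k]$ *admissible* if $\|f_k\|_{[0,\infty)}\le A^k$ for some $A$. Substitute admissible series into a convergent power series without constant term. By Eq. (10) and the method of majorants, the result is again admissible, with a constant depending only on the old constants and the power series.

Now iterate Eq. (9). The terms with $k$ factors $\psi$ or $\psi^*$ are indexed by full binary trees with $k$ vertices, so there are at most $2^k$ of them. Each has the form $\pm\mathcal T_k[f]$, where $f$ is an average of products of $k$ factors $\psi(x+\tau_js)$ or $\psi^*(x+\tau_js)$. Here $\tau_j\in[0,1]$ for $u$ and $\tau_j\in[-1,0]$ for $v$. This follows by induction from the substitution used in Eq. (10): for $u$, the outer integration replaces $\tau_j$ by $\tau+(1-\tau)\tau_j$, and $v$ is treated symmetrically.

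Each such $f$ has norm at most $B_1^k$. Hence $u(x)$ and $v(x)$ are admissible with constant $2B_1$, uniformly in $x$. The same series converge for any bounded potential, and give $|u|,|v|\le C/\operatorname{Im}\xi$.

From the formulas for $Y_\pm$,

$$\alpha=e^{-i\Lambda\xi}\,e^{\int_0^\Lambda\psi v}\,\frac{1-u(0)v(\Lambda)}{1-u(0)v(0)},\qquad \beta=e^{i\Lambda\xi}\,e^{-\int_0^\Lambda\psi^*u}\,\frac{1-v(0)u(\Lambda)}{1-u(0)v(0)}.$$

Thus $e^{i\Lambda\xi}\alpha-1$ and $e^{-i\Lambda\xi}\beta-1$ are admissible. They equal $\int_0^\infty he^{2i\xi s}ds$ and $\int_0^\infty\tilde he^{2i\xi s}ds$, with kernels of the form $\sum_k s^{k-1}f_k/(k-1)!$. The stated bounds follow, because $\|s\|_{[0,T]}\le T+r$.

Since $\alpha+\beta=2\Delta$,

$$2e^{i\Lambda\xi}(\Delta-\cos\Lambda\xi)=\int_0^\infty\big[h(s)+\mathbf 1_{s>\Lambda}\tilde h(s-\Lambda)\big]e^{2i\xi s}ds.$$

The Hermitian part of $U$ has norm $|\operatorname{Im}\xi|$, so $\|M\|\le e^{\Lambda|\operatorname{Im}\xi|}$. The left side is therefore entire and bounded by $4\max(1,e^{-2\Lambda\operatorname{Im}\xi})$. By the Paley–Wiener theorem, the bracket vanishes for $s>\Lambda$. This proves Eq. (6), and Eq. (7) reads $\chi=\alpha-\Delta=(\alpha-\beta)/2$. ∎

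### Basic Floquet estimates

The following facts hold uniformly for potentials bounded by $B$ whose period $\ell$ lies in a compact subset of $(0,\infty)$.

**(F1)** The function $D$ is entire and real on $\mathbb R$, and $|D|\le e^{\ell|\operatorname{Im}\xi|}$. The exponent $\gamma$ is continuous, vanishes on $\sigma$ and is harmonic elsewhere. Moreover $\mathbb R\subset\sigma\subset\{|\operatorname{Im}\xi|\le\sup|\psi|\}$; see ref. [4].

**(F2)** In any fixed horizontal strip, $D$ is Lipschitz by Cauchy's estimate. Hence $\gamma$ is Hölder continuous there with exponent $1/2$.

**(F3)** For large $\operatorname{Im}\xi$, the function $v$ is periodic, and $Y_+$ has the Floquet multiplier $\mu=\exp(-i\ell\xi+\int_0^\ell\psi v)$. The integral is $O(1/\operatorname{Im}\xi)$. In particular $\gamma=|\operatorname{Im}\xi|+O(1/|\operatorname{Im}\xi|)$.

### The link with the global spectrum

For a periodic field, let $V(x,\xi)$ be the traceless part of the transfer matrix from $x$ to $x+\ell$, and set $W=D^2-1$. For a finite-band field, take $V$ from Eq. (3) and set $W=-R$. In both cases $V$ is entire in $\xi$ and bounded in $x$, with $V_x=[U,V]$ and $V^2=WI$.

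**Lemma 2.** *The entire function $E=\frac12\operatorname{tr}\big(V(0,\xi)M(\xi)\big)$ is real on $\mathbb R$. For large $\operatorname{Im}\xi$,*

$$E=w\chi,\qquad w^2=W.\tag{11}$$

*In the periodic case, $w$ is the branch for which $D+w=\mu$.*

*Proof.* Multiplication by $V$ maps solutions of Eq. (2) to solutions, and it preserves decay at either end of the line. Up to scalars, $Y_\pm$ are the only solutions that decay at $\mp\infty$. Since $V$ is traceless, $VY_\pm=\pm wY_\pm$ with $w^2=W$. Taking the trace in this basis gives $E=w(\alpha-\beta)/2$.

For real $\xi$, both $V$ and $M$ have the form $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. So does their product, and its trace is real. ∎

We also need a uniform lower bound for entire functions away from their zeros.

**Lemma 3.** *Let $f$ be entire, with $|f|\le C_0e^{C_0|\operatorname{Im}\xi|}$ everywhere and $|f|\ge c_0$ on the line $\operatorname{Im}\xi=y_1>0$. There are $N$ and $c$, depending only on $C_0,c_0,y_1$, such that the following holds in the strip $|\operatorname{Im}\xi|\le y_1$. At most $N$ zeros have their real part in any unit interval, and*

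$$|f(\xi)|\ge c\min\{1,\operatorname{dist}(\xi,f^{-1}(0))\}^N.$$

*Proof.* Take a disc of radius $a=2y_1+2$ centered at any point of the line. Jensen's formula in the doubled disc bounds the number of its zeros.

Divide $f$ by the Blaschke product of these zeros. The quotient has no zeros in the disc, is bounded by $C$, and has modulus at least $c_0$ at the center. Harnack's inequality bounds it from below in the concentric disc of radius $a-1$. Finally, the Blaschke factor of a zero $z$ has modulus at least $|\xi-z|/2a$. ∎

### Proof of Theorem 1

Replace the periods by multiples $L_j\in[L/2,L]$. By Lemma 1 and (F3), we can fix $y_0\ge\max(A,B)$ such that, for $\operatorname{Im}\xi\ge y_0$,

$$|2e^{i\Lambda\xi}\chi_j-1|\le\tfrac14,\qquad |D_j|\ge2.\tag{12}$$

We take $y_0$ large enough that (F3) also holds there for the periodized windows, and we put $y_1=y_0+1$.

The left side of Eq. (4) is uniformly bounded, by (F1) and (F3). It therefore suffices to bound it by $C\varepsilon^\theta$ when $d_H(\Pi_1,\Pi_2)\le\varepsilon$ and $\varepsilon>0$ is small.

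**Step 1: from portraits to kernels.** Let $g_j$ and $\mu_j$ be the Lyapunov exponents and multipliers of the periodized windows. By (F2), $|g_1-g_2|\le C\varepsilon^{1/2}$ on $\Pi_1\cup\Pi_2$. This set contains $\mathbb R$, and $g_1-g_2$ is bounded and harmonic outside it. The same bound therefore holds everywhere.

For $\operatorname{Im}\xi\ge y_0$, the holomorphic function $\varphi=\log(\mu_1/\mu_2)$ satisfies

$$|\varphi|\le C/\operatorname{Im}\xi,\qquad |\operatorname{Re}\varphi|=\Lambda|g_1-g_2|\le C\varepsilon^{1/2}.$$

Hence $|\varphi'|\le C\varepsilon^{1/2}$ for $\operatorname{Im}\xi\ge y_1$. Integrating down from height $\varepsilon^{-1/4}$ gives $|\varphi|\le C\varepsilon^{1/4}$ on the line $\operatorname{Im}\xi=y_1$. Since $2\Delta_j=\mu_j+\mu_j^{-1}$, we get $|\Delta_1-\Delta_2|\le C\varepsilon^{1/4}$ on that line.

By Eq. (6) and one integration by parts, the Fourier transform of $(h_1-h_2)e^{-2y_1s}\mathbf 1_{[0,\Lambda]}$ at frequency $k$ is at most $C\min(\varepsilon^{1/4},|k|^{-1})$. Plancherel's identity gives $\int_0^\Lambda|h_1-h_2|^2\le C\varepsilon^{1/4}$. The derivatives $h_j'$ are bounded, so $|h_1-h_2|\le C\varepsilon^{1/12}$ on $[0,\Lambda]$.

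Put $p=4L+2\Lambda$. By Lemma 1, the $h_j$ are holomorphic and uniformly bounded in the complex $r$-neighborhood of $[0,2p]$. Apply the two-constants theorem in this neighborhood slit along $[0,\Lambda]$. It yields $\theta_1>0$ such that

$$|h_1-h_2|\le C\varepsilon^{\theta_1}\quad\text{on }[0,2p].\tag{13}$$

**Step 2: an approximate identity between entire functions.** Set

$$Z=E_1^2W_2-E_2^2W_1.$$

This function is entire, and $|Z|\le Ce^{p|\operatorname{Im}\xi|}$. On a line $\operatorname{Im}\xi=y\ge y_1$, Eq. (11) gives $Z=W_1W_2(\chi_1^2-\chi_2^2)$.

Split the integral in Eq. (7) at $s=2p$. Using Eqs. (6) and (13) and the growth bound on $h_j$, we find

$$|\chi_1-\chi_2|\le Ce^{\Lambda y}(\varepsilon^{\theta_1}+e^{-4py}).$$

Thus $|Z|\le Ce^{py}(\varepsilon^{\theta_1}+e^{-4py})$ on this line. By the Phragmén–Lindelöf theorem, passing to another horizontal line costs at most a factor $e^{p|\operatorname{Im}\xi-y|}$. Choosing $y$ so that $e^{-4py}=\varepsilon^{\theta_1}$, we obtain

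$$|Z|\le C\varepsilon^{\theta_1/2}\quad\text{for }|\operatorname{Im}\xi|\le y_1.\tag{14}$$

**Step 3: matching the two spectral curves.** Let $f=E_1^2W_2$. By Eqs. (11) and (12) and conjugation symmetry, $|f|\ge c$ for $|\operatorname{Im}\xi|\ge y_0$. Lemma 3 applies to $f$.

Take $\rho=C'\varepsilon^{\theta_1/(2N)}$ with $C'$ large. Then $|Z/f|\le1/4$ at all points of the strip $|\operatorname{Im}\xi|\le y_1$ whose distance from the zeros of $f$ is at least $\rho$.

We enclose the zeros $z$ of $f$ in rectangles. First take the components of the union of the intervals $[\operatorname{Re}z-\rho,\operatorname{Re}z+\rho]$. For the zeros lying over each component, do the same with the imaginary parts. For small $\rho$ this gives a locally finite family of disjoint closed rectangles. Each has sides at most $2N\rho$ and contains a zero.

Let $\mathcal G$ be the complement of these rectangles. Points of $\overline{\mathcal G}$ are at distance at least $\rho$ from the zeros, so $|f|\ge c\rho^N$ there.

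On $\overline{\mathcal G}\cap\{|\operatorname{Im}\xi|\le y_1\}$ we have $E_2^2W_1=f-Z\neq0$. Using the principal root, define

$$Q=\frac{E_2}{E_1}\Big(1-\frac Zf\Big)^{-1/2},\qquad\text{so that}\qquad Q^2=\frac{W_2}{W_1}.$$

Near the line $\operatorname{Im}\xi=y_1$ we have $1-Z/f=(\chi_2/\chi_1)^2$, and $\operatorname{Re}(\chi_2/\chi_1)>0$ by Eq. (12). Hence $Q=w_2/w_1$ there, with the branches of Lemma 2. This formula and its reflection in the real axis extend $Q$ holomorphically to all of $\mathcal G$.

At any point of $\overline{\mathcal G}$, choose a local branch $\hat w_1$ of $\sqrt{W_1}$ and put $\hat w_2=Q\hat w_1$. Define

$$d=\Big|L_1^{-1}\log|D_1+\hat w_1|-L_2^{-1}\log|D_2+\hat w_2|\Big|.$$

Changing the branch reverses the sign of both logarithms, so $d$ is single-valued. It is continuous and bounded on $\overline{\mathcal G}$. It is subharmonic in $\mathcal G$, being locally the modulus of a harmonic function.

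The two terms in $d$ have moduli $\gamma_1$ and $\gamma_2$, and they have the same sign for $|\operatorname{Im}\xi|\ge y_1$. By (F3),

$$|\gamma_1-\gamma_2|\le d\ \text{ on }\overline{\mathcal G},\qquad d\le C/|\operatorname{Im}\xi|\ \text{ for }|\operatorname{Im}\xi|\ge y_1.\tag{15}$$

**Step 4: a maximum principle across the rectangles.** Let $\xi$ lie on the boundary of a rectangle, and let $z$ be a zero in that rectangle. Then $|\xi-z|\le3N\rho$.

At most $N$ rectangles are near $z$, and each has diameter at most $3N\rho$. So some circle centered at $z$, with radius between $6N\rho$ and $(3N^2+6N+1)\rho$, misses all of them. By the Schwarz lemma, this circle contains a point $\xi'$ with

$$|f(\xi')|\ge2|f(\xi)|.$$

Join $\xi$ to $\xi'$ by a segment, detouring along the boundaries of the rectangles it meets. The path lies in $\overline{\mathcal G}$ and has diameter $O(\rho)$. Continue $\hat w_1$ along it. Each term in $d$ has modulus $\gamma_j$ and can change sign only by vanishing. Thus (F2) gives

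$$|d(\xi')-d(\xi)|\le C_1\rho^{1/2}.$$

Put $K=(C_1+1)/\log2$ and consider

$$H=d+K\rho^{1/2}\log|f|\quad\text{on }\overline{\mathcal G}\cap\{|\operatorname{Im}\xi|\le\rho^{-1/4}\}.$$

This function is bounded, continuous, and subharmonic in the interior. Its supremum therefore equals its supremum over the boundary.

We have just shown that $H(\xi)\le H(\xi')-\rho^{1/2}\le\sup H-\rho^{1/2}$ on the boundary of every rectangle. Hence $\sup H$ equals the supremum over the two horizontal lines. By Eq. (15) and $|f|\le Ce^{p|\operatorname{Im}\xi|}$, this is at most $C\rho^{1/4}$. Since $|f|\ge c\rho^N$,

$$d\le C\rho^{1/4}+C\rho^{1/2}\log(1/\rho)\le C\rho^{1/4}.$$

Use (F2) inside the rectangles and Eq. (15) elsewhere. We conclude that

$$\sup_{\mathbb C}|\gamma_1-\gamma_2|\le C\rho^{1/4}.\tag{16}$$

**Step 5: from Lyapunov exponents to spectra.** If $\xi\in\sigma(\psi_1)$, then $\gamma_2(\xi)\le C\rho^{1/4}$. Write $D_2(\xi)=\cosh(L_2\gamma_2(\xi)+i\vartheta)$ with $\vartheta$ real. Then $|D_2(\xi)-\cos\vartheta|\le C\rho^{1/4}$.

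By Eq. (12), Lemma 3 applies to $D_2-\cos\vartheta$, with an exponent $N'$ independent of $\vartheta$. The zeros of this function lie in $\sigma(\psi_2)$. Hence

$$\operatorname{dist}(\xi,\sigma(\psi_2))\le C\rho^{1/(4N')}.$$

Interchanging the two fields and using Eq. (16) proves Eq. (4).

**Step 6: the bound on the exponent.** Let $\psi\ge0$ have period $L$ and small mean $m>0$. At $\xi=im/2$ the matrix $U$ is real. The series for its transfer matrix gives the real number

$$D(im/2)=1-\tfrac38m^2L^2+O(m^3).$$

Therefore

$$im/2\in\sigma(\psi).\tag{17}$$

The zero field has spectrum and portrait equal to $\mathbb R$. Compare it with

$$\psi_n(x)=B\left[\frac{\sin(\pi(x-\Lambda/2)/L)}{\cosh(\pi\delta/L)}\right]^{2n}\in\mathcal K.$$

The mean of $\psi_n$ is of order $n^{-1/2}\cosh^{-2n}(\pi\delta/L)$. By (F1), its portrait lies within distance $B[\sin(\pi\Lambda/2L)/\cosh(\pi\delta/L)]^{2n}$ of $\mathbb R$. Inserting this and Eq. (17) into Eq. (4), and letting $n\to\infty$, gives Eq. (5). ∎

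### Proof of Theorem 2

The Lyapunov exponent of the periodized window has the properties required of $g$. It is the only such function, by the maximum principle. By (F3) it determines $\Delta$ as described, and Eq. (6) then determines $h$ on $[0,\Lambda]$.

Lemma 1 supplies a continuation of $h$, which is unique by quasi-analyticity. Lemma 2 gives $\chi^2=E^2/W$, and $E\not\equiv0$ because $e^{i\Lambda\xi}\chi\to1/2$ as $\operatorname{Im}\xi\to\infty$. The order of $E^2/W$ at a point is odd exactly when that of $W$ is odd. This proves (a).

If two periodic fields have the same portrait, then $\chi_1=\chi_2$, and so $Z\equiv0$. Steps 3–5 above use no analyticity in $x$, and they now apply with every small $\rho$. Letting $\rho\to0$ proves (b).

If the class is not quasi-analytic, it contains a nonzero nonnegative function supported in $(\Lambda,\Lambda+1)$. Extend it with period $\Lambda+1$ and multiply it by a small positive constant. Its portrait is that of the zero field. By Eq. (17), its spectrum is not. ∎

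### Proof of Proposition 3

In the basis $Y_\pm(0)$ we have $V(0)=\operatorname{diag}(w,-w)$. Also $V(\Lambda)-V(0)=[M,V(0)]M^{-1}$ and $\det M=1$. Hence

$$\det\big(V(\Lambda)-V(0)\big)=4w^2(\alpha\beta-1)=4R(1-\alpha\beta).$$

Since $\alpha\beta=\Delta^2-\chi^2$, this is Eq. (8).

If $\Lambda$ is not a period, then $V(\Lambda)\not\equiv V(0)$, because the coefficients of $V$ obey an autonomous system. For real $\xi$ the determinant equals $|F(\Lambda)-F(0)|^2+|G(\Lambda)-G(0)|^2$, so it is positive for large $|\xi|$. There we also have $\chi^2=-E^2/R\le0$. Thus $\Delta^2<1$ for all real $\xi$ of large modulus.

By Eq. (6) and Rouché's theorem, $\Delta^2-1$ has exactly two zeros in a small disc about $\pi j/\Lambda$ when $|j|$ is large. They are not real, so they form a conjugate pair of simple zeros. ∎

### Analyticity and genus of the noise-driven field

The next argument uses the shrinking-radius method of ref. [11].

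**Lemma 4.** *A periodic solution of Eq. (1) with analytic initial condition is, at every time, holomorphic and bounded in some strip.*

*Proof.* We argue on the Fourier–Galerkin approximations and pass to the limit. By time reversal it suffices to treat $t\ge0$. Conservation of mass and energy bounds the $H^1$ norm, so $e\sum_k|\hat\psi_k|\le b$ for some constant $b$. Set

$$\delta(t)=\delta_0e^{-\lambda t},\qquad S=\sum_ke^{\delta|k|}|\hat\psi_k|,\qquad X=\sum_k|k|e^{\delta|k|}|\hat\psi_k|.$$

The inequality $e^z\le e+ze^z$ for $z\ge0$ gives $S\le b+\delta X$. Therefore

$$S'\le-\lambda\delta X+2S^3\le-\lambda(S-b)+2S^3.$$

Choose $\delta_0$ so that $S(0)<2b$, and take $\lambda>16b^2$. Then $S$ never reaches $2b$. ∎

The last lemma uses an argument of Clunie type from Nevanlinna theory [12].

**Lemma 5.** *A periodic entire potential of finite order with finitely many branch points has at most one nonzero Fourier mode.*

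*Proof.* We first show that the potential is finite-band. All but finitely many zeros of $W=D^2-1$ occur in conjugation-invariant pairs near the points $\pi j/\ell$. By hypothesis, all but finitely many of these pairs are double zeros, and hence real. At such a zero the monodromy matrix is unitary with trace $\pm2$, so $V=0$.

Write $W=W_0J^2$, where $W_0$ is a real polynomial and $J$ is a real entire function with simple zeros exactly at these points. Then $V/J$ is entire. On the large circles $|\xi|=\pi(j+\frac12)/\ell$ we have $\|V\|^2\le C|W|$, and so $\|V/J\|^2\le C|W_0|$. Thus $V/J$ is a polynomial.

The two highest orders of the equation $V_x=[U,V]$ force its leading coefficient to be a constant diagonal matrix. After normalization it has the form of Eq. (3).

Assume $\psi\not\equiv0$. Multiplying by a power of $\xi$, we may take $n$ even and positive. Write $F=\sum f_j\xi^{n-j}$ and $G=\sum g_j\xi^{n-1-j}$, with $f_0=1$ and $g_{-1}=g_n=0$. The equation $G_x=-2i\xi G+2i\psi F$ and the constancy of $R$ give, for $0\le j\le n$,

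$$g_j=\psi f_j+\tfrac i2g_{j-1}',\qquad \sum_{k+l=j}f_kf_l+\sum_{k+l=j-2}g_kg_l^*=\text{const}.$$

Extend $\psi^*$ to the entire function $\overline{\psi(\bar x)}$, and put $P=\psi\psi^*$. By induction, $f_j$ and $g_j/\psi$ are polynomials in $P$ of degree at most $j/2$. Their coefficients are polynomials in the quotients $\psi^{(k)}/\psi$ and $(\psi^*)^{(k)}/\psi^*$.

For $j=2k$, both have the same constant coefficient $c_k$ at $P^k$. The second recursion gives $(1+z)(\sum c_kz^k)^2=1$ through order $n/2$. Hence $c_k=\binom{-1/2}{k}\ne0$.

The relation $g_n=0$ is therefore a polynomial equation for $P$ with a nonzero constant leading coefficient. By the lemma on the logarithmic derivative, its other coefficients have Nevanlinna proximity function $O(\log r)$ on $|x|=r$. The same then holds for $P$, by the elementary bound on the roots of a polynomial.

Since $P$ is entire, it is a polynomial. Being periodic, it is a nonzero constant. Thus $\psi$ has no zeros and is the exponential of a polynomial. The polynomial $\psi'/\psi$ is periodic, hence constant, and $\psi$ is a single Fourier mode. ∎

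## References

1. S. Randoux, P. Suret and G. El, Inverse scattering transform analysis of rogue waves using local periodization procedure. *Sci. Rep.* **6**, 29238 (2016); arXiv:1512.04707.
2. S. Randoux, P. Suret, A. Chabchoub, B. Kibler and G. El, Nonlinear spectral analysis of Peregrine solitons observed in optics and in hydrodynamic experiments. *Phys. Rev. E* **98**, 022219 (2018); arXiv:1806.10785.
3. Y.-C. Lee, M. Brühl, D.-J. Doong and S. Wahls, Nonlinear Fourier classification of 663 rogue waves measured in the Philippine Sea. *PLoS ONE* **19** (2024).
4. G. Biondini, J. Oregero and A. Tovbis, On the spectrum of the periodic focusing Zakharov–Shabat operator. arXiv:2010.04263.
5. *Coherent Schwinger interaction from Darboux transformation*, arXiv:0708.4000, Section 5 and references therein.
6. B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism. *Ann. of Math.* **150**, 1029–1057 (1999).
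7. F. Gesztesy and A. Sakhnovich, The inverse approach to Dirac-type systems based on the A-function concept. arXiv:1903.00779.
8. G. Eskin, J. Ralston and E. Trubowitz, On isospectral periodic potentials in $\mathbb R^n$. *Comm. Pure Appl. Math.* **37**, 647–676 (1984).
9. F. Gesztesy and H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I (Cambridge University Press, 2003).
10. P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988).
11. C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation. *J. Differential Equations* **133**, 321–339 (1997).
12. I. Laine, *Nevanlinna Theory and Complex Differential Equations* (de Gruyter, 1993).
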